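\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tK}{\widetilde K}

\begin{document}

\title[The Fang--Shao--Xu bound by reflection coupling]
{The Fang--Shao--Xu Wasserstein bound by Stein's method and reflection coupling}
\author{Claude}
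\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Shao and Xu used Malliavin calculus to bound the Wasserstein distance between a random vector and the ergodic measure of a dissipative Langevin equation. We give a short proof based on one reflection coupling and one differential inequality. It yields their bound as stated, for a $\mathcal C^2$ drift and with a dimension-free constant, whenever the dissipation rate grows at most quadratically. For faster growth we show that the bound, as originally stated, is false. In that range the same proof gives a substitute with the optimal exponent, and it gives the original bound if the third derivative of the drift is dominated by the dissipation rate.

\medskip
\noindent{\bf AMS 2020 subject classification:} 60F05, 60J60.

\noindent{\bf Keywords and phrases:} Langevin equation, multivariate approximation, reflection coupling, Stein's method, Wasserstein distance.
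\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a random vector in $\R^d$, and let $\mu$ be the ergodic measure of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X_t=g(X_t)\,\dd t+\sqrt2\,\dd B_t,\qquad X_0=x,
\end{equation}
where $B$ is a standard Brownian motion in $\R^d$. If $g=-\nabla U$, then $\mu$ has density proportional to $e^{-U}$. The quantity to be estimated is
\[
\dW(\mathcal L(W),\mu)=\sup\big\{|\E h(W)-\mu(h)|:\ h\text{ is $1$-Lipschitz}\big\}.
\]

Fang, Shao and Xu \cite[Theorem 2.5]{FSX} bound this distance in terms of $\delta=W'-W$, where $W'$ has the same law as $W$. Their theorem is a multivariate counterpart of results of Stein \cite{St86} and of Chatterjee and Shao \cite{ChSh11}, and its leading term is a third moment of $\delta$ with a logarithmic factor. It follows from Stein's method \cite{St72}, in the generator form of Barbour \cite{Ba90} and G\"otze \cite{Go91}, once the solution of the Stein equation is known to have a bounded, log-Lipschitz Hessian. All the difficulty lies in this regularity, since nearly three derivatives of the solution must be controlled by one derivative of $h$.

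In the Gaussian case the solution is explicit, and the sharp regularity is given by Gallou\"et, Mijoule and Swan \cite{GMS18}. For strongly log-concave targets, Mackey and Gorham \cite{MaGo16} use synchronous couplings, which require three derivatives of $h$. The arguments that need only one derivative integrate by parts on Wiener space. Gorham, Duncan, Vollmer and Mackey \cite{GDVM19} combine the Bismut--Elworthy--Li formula with interpolation, for drifts whose first three derivatives are bounded. The proof in \cite{FSX} allows unbounded derivatives. It applies Bismut's formula twice, and needs a resolvent representation and moment bounds for Malliavin weights and their derivatives. Recently, Ye and Zhang \cite{YeZh26} obtained third derivative estimates for the underdamped equation by shifting the Brownian path.

We use no integration by parts. We run two solutions of \eqref{sde} under the reflection coupling of Lindvall and Rogers \cite{LiRo86}, and compare the first two derivatives of the flow along the two paths. Two observations make this work. First, the dissipation that pulls the paths together also pays for the growth of $\nabla g$ and $\nabla^2g$. Second, $\nabla^2g$ takes different values on the two paths only until they meet, so the tail of the meeting time can replace a third derivative of $g$. The complete proof occupies Sections \ref{s:stein}--\ref{s:reg}.

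Gradient estimates by coupling are classical; see Cranston \cite{Cr91} and Priola and Wang \cite{PrWa06}. The work closest to ours in method is that of Conforti \cite{Co23} and of Conforti and Eichinger \cite{CoEi25}, who bound Hessians of value functions by applying reflection coupling to a representation of the gradient. Our estimate \eqref{P2} is of that kind. What we add is the next order, namely the modulus of continuity of the Hessian. Gaining derivatives one at a time through the semigroup property is a standard device (see \cite{Ce01}). The Taylor expansion in Section \ref{s:stein} and the cut of the time integral in Section \ref{s:reg} follow \cite{FSX}.

One part of the original statement cannot be proved. The hypotheses of \cite{FSX} let the dissipation rate grow like $|x|^{\theta_2}$ for any $\theta_2\ge0$, and we show that the conclusion fails for every $\theta_2>2$. We prove the theorem unchanged for all other values of the parameters, and give two valid versions in the remaining range. The authors have published a correction \cite{FSXc}. We were unable to consult its text. As we recall it, it restores a term missing from \cite[(6.9)]{FSX} at the price of a growth condition on $\nabla^3g$; case (II) below is a hypothesis of this type. Our proofs use no result from either paper. Numbered references to \cite{FSX} are to the arXiv version.

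Section \ref{s:main} contains the statements. Section \ref{s:stein} reduces the main theorem to a regularity estimate, which is proved in Sections \ref{s:coup} and \ref{s:reg}. The counterexample is in Appendix \ref{s:cex} and is not needed for the main theorem.

\section{Notation, assumptions and the main result}\label{s:main}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector and for the operator norm of a matrix or multilinear map, and we set $\|F\|=\sup_x|F(x)|$. Directional derivatives are written $\nabla_ug(x)=\nabla g(x)u$ and $\nabla_u\nabla_vg(x)=\nabla^2g(x)[u,v]$. The Hilbert--Schmidt norm $\|A\|_{\HS}$ and the trace norm $\|A\|_{\tr}$ of a $d\times d$ matrix satisfy
\begin{equation}\label{norms}
|\langle A,H\rangle_{\HS}|\le\|A\|_{\tr}|H|,\qquad \|A\|_{\tr}\le\sqrt d\,\|A\|_{\HS},\qquad \|uv^{\rm T}\|_{\tr}=|u||v|.
\end{equation}
Let $\mathcal H$ be the class of $\phi\in\mathcal C^2(\R^d,\R)$ with $\|\nabla\phi\|+\|\nabla^2\phi\|<\infty$. The solution of \eqref{sde} is denoted by $X^x_t$, and
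\[
P_t\phi(x)=\E\phi(X_t^x),\qquad \A\phi=\Delta\phi+\langle g,\nabla\phi\rangle .
\]

\subsection{Assumptions}
The following is Assumption 2.1 of \cite{FSX}.

\begin{assumption}\label{a:A}
The drift $g$ belongs to $\mathcal C^2(\R^d,\R^d)$. For some $\theta_0>0$ and $\theta_1,\theta_2,\theta_3\ge0$, and for all $x,u\in\R^d$,
\begin{gather}
\langle u,\nabla g(x)u\rangle\le-\rho(x)|u|^2,\qquad\text{where }\rho(x)=\theta_0(1+\theta_1|x|^{\theta_2}),\label{diss}\\
|\nabla^2g(x)|\le\theta_3(1+\theta_1|x|)^{\theta_2-1}.\label{grow}
\end{gather}
\end{assumption}

We call $\rho$ the dissipation rate, and distinguish three cases:
\begin{itemize}
\item[(I)] $\theta_1=0$ or $\theta_2\le2$;
\item[(II)] $g\in\mathcal C^3$ and $|\nabla^3g(x)|\le\theta_3'\rho(x)$ for some $\theta_3'\ge0$ and all $x$;
\item[(III)] $\theta_1>0$ and $\theta_2>2$, with no further hypothesis.
\end{itemize}
Every drift satisfying Assumption \ref{a:A} falls under (I) or (III). Both examples of \cite{FSX}, namely $g(x)=-Ax$ and $g(x)=-c(1+|x|^2)^{p/2}x$ with any $p\ge0$, fall under (II). Put $\omega(0)=0$ and, for $r>0$,
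\[
\omega(r)=\begin{cases}r\,(|\log r|\vee1)&\text{in cases (I) and (II)},\\ r^{2/\theta_2}&\text{in case (III)}.\end{cases}
\]
This function is nondecreasing. The symbol $C_\theta$ stands for constants that depend only on $\theta_0,\dots,\theta_3$, and also on $\theta_3'$ in case (II). They do not depend on $d$.

Let $\alpha=1$ if $\theta_1=0$ or $\theta_2\le2$, and let $\alpha=2/\theta_2$ otherwise. We use \eqref{grow} only through its consequence that, for some $\kappa=C_\theta$,
\begin{equation}\label{kappa}
|\nabla^2g|\le\kappa\rho^{1-\alpha/2}\qquad\text{and}\qquad|\nabla^2g|\le\kappa\rho .
\end{equation}
To check this, recall that $\rho\ge\theta_0$. If $\theta_1=0$ or $\theta_2\le1$, then $|\nabla^2g|\le\theta_3$. Otherwise $\rho(x)$ is comparable to $(1+|x|)^{\theta_2}$, and $\theta_2-1\le\theta_2(1-\alpha/2)$.

\subsection{Main result}
As in \cite{Ro08,FSX}, the pair need not be exchangeable. Suppose that $W$ and $W'$ have the same law, that $\E|W|<\infty$, and that $\delta=W'-W$ satisfies, for some $\lambda>0$,
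\begin{equation}\label{pair}
\E[\delta\,|\,W]=\lambda\big(g(W)+R_1\big),\qquad \E[\delta\delta^{\rm T}|\,W]=2\lambda(I_d+R_2).
\end{equation}

\begin{theorem}\label{t:main}
Under Assumption \ref{a:A} and \eqref{pair},
\begin{equation}\label{main}
\dW(\mathcal L(W),\mu)\le C_\theta\Big\{\frac1\lambda\E\big[|\delta|^2\omega(|\delta|)\big]+\E|R_1|+\E\|R_2\|_{\tr}\Big\}.
\end{equation}
In particular, in cases {\rm(I)} and {\rm(II)},
\begin{equation}\label{fsx}
\dW(\mathcal L(W),\mu)\le C_\theta\Big\{\frac1\lambda\E\big[|\delta|^3(|\log|\delta||\vee1)\big]+\E|R_1|+\sqrt d\,\E\|R_2\|_{\HS}\Big\},
\end{equation}
and if $R_2=\sum_{i=1}^mr_{2i-1}r_{2i}^{\rm T}$, the last term may be replaced by $\sum_{i=1}^m\E\big[|r_{2i-1}||r_{2i}|\big]$.
\end{theorem}

The last two assertions are the two conclusions of \cite[Theorem 2.5]{FSX}, where they are claimed in case (III) as well. The next result shows that they fail there, and that the power $|\delta|^{2+2/\theta_2}$ in \eqref{main} cannot be raised.

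\begin{proposition}\label{p:cex}
Let $p>2$ and $2+2/p<q<3$. There is a smooth $U:\R^2\to\R$ such that $g=-\nabla U$ satisfies Assumption \ref{a:A} with $\theta_1=1$ and $\theta_2=p$, but no finite $C$ makes
\begin{equation}\label{false}
\dW(\mathcal L(W),\mu)\le C\Big\{\frac1\lambda\E\big[|\delta|^q+|\delta|^4\big]+\E|R_1|+\E\|R_2\|_{\HS}\Big\}
\end{equation}
true for all pairs as in \eqref{pair}. Since $r^3(|\log r|\vee1)\le C_q(r^q+r^4)$, the bound \eqref{fsx} fails for this drift, whatever the constant.
\end{proposition}

\section{Stein's method and the proof of Theorem \ref{t:main}}\label{s:stein}

The regularity we need is the following. Its proof is deferred to Section \ref{s:reg}.

\begin{theorem}\label{t:reg}
Let Assumption \ref{a:A} hold, and let $h\in\mathcal H$ with $\|\nabla h\|\le1$. Then the Stein equation $\A f=h-\mu(h)$ has a solution $f\in\mathcal H$ with
\[
\|\nabla f\|+\|\nabla^2f\|\le C_\theta,\qquad |\nabla^2f(x)-\nabla^2f(y)|\le C_\theta\,\omega(|x-y|)\quad\text{for all }x,y .
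\]
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
We may assume that the right side of \eqref{main} is finite; all expectations below then exist. Mollification approximates a $1$-Lipschitz function uniformly by $1$-Lipschitz members of $\mathcal H$, so it suffices to consider $h$ and $f$ as in Theorem \ref{t:reg}. By Taylor's formula,
\[
f(W')-f(W)=\langle\delta,\nabla f(W)\rangle+\tfrac12\langle\delta\delta^{\rm T},\nabla^2f(W)\rangle_{\HS}+\xi,\qquad|\xi|\le C_\theta|\delta|^2\omega(|\delta|).
\]
The left side has mean zero. Conditioning on $W$ and using \eqref{pair}, we get
\[
\E h(W)-\mu(h)=\E\A f(W)=-\E\langle R_1,\nabla f(W)\rangle-\E\langle R_2,\nabla^2f(W)\rangle_{\HS}-\lambda^{-1}\E\xi .
\]
All the assertions now follow from Theorem \ref{t:reg} and \eqref{norms}.
\end{proof}

\section{Preliminary: reflection coupling of SDE \eqref{sde}}\label{s:coup}

\subsection{The flow and its derivatives}
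Let $X$ and $F$ be continuous paths, and suppose that $\dot v_t=\nabla g(X_t)v_t+F_t$. By \eqref{diss}, $\frac{\dd}{\dd t}|v_t|\le-\rho(X_t)|v_t|+|F_t|$ for almost every $t$. Hence
\begin{equation}\label{key}
|v_t|+\int_0^t\rho(X_s)|v_s|\,\dd s\le|v_0|+\int_0^t|F_s|\,\dd s .
\end{equation}

For each Brownian path, $X_t^x-\sqrt2B_t$ solves an ordinary differential equation whose vector field is $\mathcal C^2$ and dissipative in the space variable. So the solution is global, and $x\mapsto X_t^x$ is $\mathcal C^2$. Fix a unit vector $u$, and write $X=X^x$, $J=\nabla_uX^x$ and $K=\nabla_u\nabla_uX^x$. Then
\begin{equation}\label{var}
\dot J=\nabla g(X)J,\quad J_0=u;\qquad\quad \dot K=\nabla g(X)K+\nabla^2g(X)[J,J],\quad K_0=0 .
\end{equation}
The differential inequality, \eqref{key} and \eqref{kappa} give the pathwise bounds
\begin{equation}\label{JK}
|J_t|\le e^{-\theta_0t},\qquad\int_0^\infty\rho(X_s)|J_s|\,\dd s\le1,\qquad|K_t|\le\kappa\int_0^t\rho(X_s)|J_s|^2\,\dd s\le\kappa .
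\end{equation}

Since $\langle x,g(x)\rangle\le|g(0)||x|-\theta_0|x|^2$, It\^o's formula gives $\sup_t\E|X_t^x|^2<\infty$. The Krylov--Bogolyubov argument therefore provides an invariant law $\mu$ with finite second moment. By \eqref{JK}, $|X_t^x-X_t^y|\le e^{-\theta_0t}|x-y|$. Thus $\mu$ is unique, and for $1$-Lipschitz $h$,
\begin{equation}\label{erg}
|P_th(x)-\mu(h)|\le e^{-\theta_0t}\int|x-y|\,\mu(\dd y).
\end{equation}

\subsection{The coupling}
Let $0<\e=|x-y|\le1$. Following \cite{LiRo86}, let $Y_0=y$ and
\[
\dd Y_t=g(Y_t)\,\dd t+\sqrt2\,(I_d-2n_tn_t^{\rm T})\,\dd B_t,\qquad n_t=\frac{X_t-Y_t}{|X_t-Y_t|},
\]
until the first time $\tau$ at which $X$ and $Y$ meet. Set $Y_t=X_t$ for $t\ge\tau$. The coefficients are locally Lipschitz off the diagonal, and by L\'evy's characterization $Y$ has the law of $X^y$. Let $\tJ,\tK$ solve \eqref{var} with $Y$ in place of $X$. They also satisfy \eqref{JK}, with $Y$ in place of $X$.

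\begin{lemma}\label{l:coup}
For all $t>0$,
\[
\PP(\tau>t)\le\frac{\e}{\sqrt t},\qquad\E|J_t-\tJ_t|\le\kappa\e,\qquad\E|K_t-\tK_t|\le C_\theta\,\omega(\e).
\]
\end{lemma}

\begin{proof}
\emph{The paths.} Let $\bar\rho_s$ be the average of $\rho$ over the segment from $X_s$ to $Y_s$, and put
\[
S=\int_0^\infty\bar\rho_s|X_s-Y_s|\,\dd s .
\]
Let $n_t$ be a fixed unit vector for $t\ge\tau$, so that $\beta_t=\int_0^t\langle n_s,\dd B_s\rangle$ is a real Brownian motion. The noise in $X-Y$ is radial, so It\^o's formula for $|X-Y|$ has no second-order term. With \eqref{diss} it gives
\[
|X_t-Y_t|+\int_0^t\bar\rho_s|X_s-Y_s|\,\dd s\le\e+\sqrt8\,\beta_{t\wedge\tau}.
\]
Taking expectations shows that $\E S\le\e$. Moreover, on $\{\tau>t\}$ the process $\beta$ stays above $-\e/\sqrt8$ up to time $t$. By the reflection principle, $\PP(\tau>t)\le\PP(|\beta_t|\le\e/\sqrt8)\le\e/\sqrt t$.

\emph{The first derivatives.} Put $G=\nabla g(X)-\nabla g(Y)$ and $D=J-\tJ$. By \eqref{kappa}, $\int_0^\infty|G_s|\,\dd s\le\kappa S$. We have $D_0=0$ and
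\[
\dot D=\nabla g(X)D+G\tJ=\nabla g(Y)D+GJ .
\]
Applying \eqref{key} to each of the two forms gives
\begin{equation}\label{D}
|D_t|\le\kappa S,\qquad\int_0^\infty\big(\rho(X_s)+\rho(Y_s)\big)|D_s|\,\dd s\le2\kappa S .
\end{equation}
In particular, $\E|D_t|\le\kappa\e$.

\emph{The second derivatives.} The difference $v=K-\tK$ starts at $0$ and solves $\dot v=\nabla g(X)v+F$, where
\[
F=G\tK+\nabla^2g(X)[J,D]+\nabla^2g(Y)[D,\tJ]+\big(\nabla^2g(X)-\nabla^2g(Y)\big)[J,\tJ].
\]
The last term vanishes after time $\tau$. So \eqref{key}, \eqref{kappa}, \eqref{JK} and \eqref{D} yield
\[
|K_t-\tK_t|\le3\kappa^2S+\Gamma,\qquad\Gamma=\int_0^\tau|\nabla^2g(X_s)-\nabla^2g(Y_s)|\,|J_s|\,|\tJ_s|\,\dd s .
\]
Since $\E S\le\e\le\omega(\e)$, it remains to show that $\E\Gamma\le C_\theta\,\omega(\e)$. In case (II) this is immediate, because $\Gamma\le\theta_3'S$.

In cases (I) and (III) we bound the two terms of the difference separately. By \eqref{kappa}, H\"older's inequality and \eqref{JK},
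\[
\int_0^\tau|\nabla^2g(X_s)||J_s|\,\dd s\le\kappa\Big(\int_0^\tau\rho(X_s)|J_s|\,\dd s\Big)^{1-\alpha/2}\Big(\int_0^\tau|J_s|\,\dd s\Big)^{\alpha/2}\le C_\theta(\tau\wedge1)^{\alpha/2},
\]
and the same holds for $Y$ and $\tJ$. Therefore
\[
\E\Gamma\le C_\theta\int_0^1\PP(\tau>a^{2/\alpha})\,\dd a\le C_\theta\int_0^1\min\{1,\e a^{-1/\alpha}\}\,\dd a .
\]
The last integral equals $\e(1+|\log\e|)$ if $\alpha=1$, and is at most $\e^\alpha/(1-\alpha)$ if $\alpha<1$.
\end{proof}

\section{The proof of Theorem \ref{t:reg}}\label{s:reg}

\begin{lemma}\label{l:P}
Let $\phi\in\mathcal H$, $t>0$ and $0<\e=|x-y|\le1$. Then $P_t\phi\in\mathcal H$, and
\begin{gather}
\|\nabla P_t\phi\|\le e^{-\theta_0t}\|\nabla\phi\|,\label{P1}\\
\|\nabla^2P_t\phi\|\le C_\theta(1+t^{-1/2})\|\nabla\phi\|,\label{P2}\\
|\nabla^2P_t\phi(x)-\nabla^2P_t\phi(y)|\le C_\theta\big\{\e(1+t^{-1/2})\big(\|\nabla\phi\|+\|\nabla^2\phi\|\big)+\omega(\e)\|\nabla\phi\|\big\}.\label{P3}
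\end{gather}
\end{lemma}

\begin{proof}
By \eqref{JK} we may differentiate twice under the expectation. Thus $P_t\phi\in\mathcal H$, and for every unit vector $u$,
\begin{align*}
\nabla_uP_t\phi(x)&=\E\langle\nabla\phi(X_t),J_t\rangle,\\
\nabla^2P_t\phi(x)[u,u]&=\E\big[\nabla^2\phi(X_t)[J_t,J_t]+\langle\nabla\phi(X_t),K_t\rangle\big].
\end{align*}
The first formula gives \eqref{P1}. Both formulas hold at $y$ with $(Y,\tJ,\tK)$ in place of $(X,J,K)$. To compare them, first replace $(J_t,K_t)$ by $(\tJ_t,\tK_t)$, and then replace $X_t$ by $Y_t$. The second step changes nothing unless $\tau>t$. Hence
\begin{align*}
|\nabla_uP_t\phi(x)-\nabla_uP_t\phi(y)|&\le\|\nabla\phi\|\big\{\E|J_t-\tJ_t|+2\PP(\tau>t)\big\},\\
\big|\big(\nabla^2P_t\phi(x)-\nabla^2P_t\phi(y)\big)[u,u]\big|&\le2\|\nabla^2\phi\|\big\{\E|J_t-\tJ_t|+\PP(\tau>t)\big\}\\
&\qquad+\|\nabla\phi\|\big\{\E|K_t-\tK_t|+2\kappa\PP(\tau>t)\big\}.
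\end{align*}
Now apply Lemma \ref{l:coup}. Dividing the first inequality by $\e$ and letting $y\to x$ gives \eqref{P2}. The second gives \eqref{P3}, because Hessians are symmetric.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:reg}}]
Write $P_th=P_{t/2}\phi$ with $\phi=P_{t/2}h$. By \eqref{P1} and \eqref{P2},
\begin{equation}\label{Q2}
\|\nabla^2P_th\|\le C_\theta(1+t^{-1/2})e^{-\theta_0t/2}.
\end{equation}
Next apply \eqref{P3} to the same decomposition, bounding $\|\nabla^2\phi\|$ by \eqref{Q2} at time $t/2$. For $0<\e=|x-y|\le1$, this gives
\begin{equation}\label{Q3}
|\nabla^2P_th(x)-\nabla^2P_th(y)|\le C_\theta\,e^{-\theta_0t/4}\big(\e/t+\omega(\e)\big).
\end{equation}

Define
\[
f=-\int_0^\infty\big(P_th-\mu(h)\big)\,\dd t .
\]
By \eqref{erg}, \eqref{P1}, \eqref{Q2} and dominated convergence, $f\in\mathcal H$ and $\|\nabla f\|+\|\nabla^2f\|\le C_\theta$. This already gives the required modulus of continuity when $|x-y|>1$. When $\e=|x-y|\le1$, use \eqref{Q2} for $t\le\e^2$ and \eqref{Q3} for $t>\e^2$:
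\begin{align*}
|\nabla^2f(x)-\nabla^2f(y)|&\le C_\theta\int_0^{\e^2}(1+t^{-1/2})\,\dd t+C_\theta\int_{\e^2}^\infty e^{-\theta_0t/4}\big(\e/t+\omega(\e)\big)\,\dd t\\
&\le C_\theta\big(\e+\e|\log\e|+\omega(\e)\big)\le C_\theta\,\omega(\e).
\end{align*}

Finally, $P_tf-f=\int_0^t(P_sh-\mu(h))\,\dd s$, so $f(X_t)-\int_0^t(h(X_s)-\mu(h))\,\dd s$ is a martingale by the Markov property. By It\^o's formula, $f(X_t)-\int_0^t\A f(X_s)\,\dd s$ is a local martingale. Their difference is a continuous local martingale of finite variation, and so it is constant. Differentiating it at $t=0$ gives $\A f(x)=h(x)-\mu(h)$.
\end{proof}

\appendix

\section{The proof of Proposition \ref{p:cex}}\label{s:cex}

Near the point $(N,0)$, dissipation and diffusion balance at the length $\ell=N^{-p/2}$. Assumption \ref{a:A} allows the drift to oscillate at this scale, and the solution of the Stein equation inherits the oscillation. We first build such a drift together with an explicit solution. We then detect the oscillation with jumps of length $\ell$.

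\subsection{The drift and the test function}
Choose $\gamma\in(0,1)$ with $1+\gamma<p(q-2)/2$. Put
\[
U_0(x)=\frac{(1+x_1^2+\gamma x_2^2)^{p/2+1}}{p+2},\qquad M(x)=(1+x_1^2+\gamma x_2^2)^{p/2}.
\]
Then $\nabla^2U_0\ge\gamma MI_2$ and $|\nabla^3U_0|\le C(1+|x|)^{p-1}$. The generator associated with $U_0$ is
\[
\A_0=\Delta-M\,(x_1\p_1+\gamma x_2\p_2).
\]
Let $\eta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\Phi$ be smooth and compactly supported, with $\Phi(s)=s$ on $[-1,1]$. Define
\[
f_0(x)=\eta(x_1)\,\Phi(x_2x_1^{-\gamma}),
\]
with $f_0=0$ for $x_1\le1$. All derivatives of $f_0$ are bounded. The operator $x_1\p_1+\gamma x_2\p_2$ annihilates $x_2x_1^{-\gamma}$, so $\A_0f_0-\Delta f_0$ has compact support. Hence $\A_0f_0$ is Lipschitz.

Let $N$ range over $\{2^k:k\ge k_0\}$, with $k_0$ large, and let $\ell=N^{-p/2}$. We use the coordinates $(y,z)=(x_1/N,x_2/\ell)$ on the rectangles
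\[
Q_N=\{|y-1|\le1/4,\ |z|\le3\}.
\]
These are disjoint, and $f_0=x_2x_1^{-\gamma}$ on each of them. Say that a family $(F_N)$ has \emph{size} $a_N$ if $F_N$ is smooth and supported in $Q_N$, and
\[
|\p_1^i\p_2^jF_N|\le C_{ij}\,a_NN^{-i}\ell^{-j}\qquad\text{for all }i,j\ge0,
\]
with $C_{ij}$ independent of $N$.

Fix a smooth function $\psi(y,z)$, supported in $\{|y-1|\le1/4,\ |z|\le3\}$ and odd in $z$, such that $\psi=z^3$ for $|y-1|\le1/8$ and $|z|\le2$. Define
\[
\phi_N(x)=N^{-1-\gamma}\ell^2\,\psi(y,z),\qquad V_N(x)=x_1^\gamma\int_{-\infty}^{x_2}\A_0\phi_N(x_1,s)\,\dd s .
\]
The family $(\phi_N)$ has size $N^{-1-\gamma}\ell^2$. A direct computation gives
\[
\A_0\phi_N=N^{-1-\gamma}\Big\{\psi_{zz}+\frac{\ell^2}{N^2}\psi_{yy}-\Big(y^2+\frac{1+\gamma\ell^2z^2}{N^2}\Big)^{p/2}(y\psi_y+\gamma z\psi_z)\Big\}.
\]
So $\A_0\phi_N$ has size $N^{-1-\gamma}$ and is odd in $x_2$. It follows that $V_N$ is supported in $Q_N$ and has size $N^{-1}\ell$. Set
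\[
U=U_0+\sum_NV_N,\qquad g=-\nabla U,\qquad f=f_0+\sum_N\phi_N,\qquad h=\A f .
\]
We have $|\nabla^2V_N|\le CN^{p/2-1}$ and $|\nabla^3V_N|\le CN^{p-1}$, while $M$ is comparable to $N^p$ on $Q_N$. For large $k_0$, therefore,
\[
\nabla^2U\ge\tfrac12\gamma MI_2,\qquad|\nabla^3U|\le C(1+|x|)^{p-1}.
\]
Thus $g$ satisfies Assumption \ref{a:A} with $\theta_1=1$ and $\theta_2=p$, and $\mu$ has density proportional to $e^{-U}$.

The function $f$ and its first two derivatives are bounded. We chose $V_N$ so that $\p_2V_N\,\p_2f_0=\A_0\phi_N$, and hence
\[
h=\A_0f_0-\sum_N\big(\p_1V_N\,\p_1f+\p_2V_N\,\p_2\phi_N\big).
\]
By the size bounds, the $N$th summand has gradient $O(N^{-2})$. So $h$ is Lipschitz. Also $\mu(h)=0$, because $e^{-U}h=\operatorname{div}(e^{-U}\nabla f)$.

\subsection{The pair}
Fix $N$, let $e_2=(0,1)$, and define
\[
\mathcal D\phi(x)=2\ell^{-2}\big\{\phi(x+\ell e_2)-\phi(x)-\ell\,\p_2\phi(x)-\tfrac12\ell^2\p_2^2\phi(x)\big\}.
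\]
Let $\chi:\R^2\to[0,1/2]$ be smooth, not identically zero, and supported in $\{|y-1|\le1/8,\ |z|\le1\}$. The operator $\mathcal D$ annihilates polynomials of degree at most two in $x_2$. Therefore
\begin{equation}\label{Df}
\mathcal Df=2N^{-1-\gamma}\quad\text{on the support of }\chi .
\end{equation}

The operator $\mathcal B=\A+\chi\mathcal D$ generates the following jump diffusion. Run the diffusion with generator
\[
\p_1^2+(1-\chi)\p_2^2+\langle g-2\ell^{-1}\chi e_2,\nabla\rangle .
\]
At each point of an independent Poisson process of rate $2\ell^{-2}$, jump by $\ell e_2$ with probability equal to the current value of $\chi$. The coefficients are smooth, and $\mathcal B|x|^{2j}\le C_{j,N}-|x|^{2j}$ for every $j\ge1$. So the process is nonexplosive and Feller, and the Krylov--Bogolyubov argument gives an invariant law $\nu$ with all moments finite. Let $(Z_t)$ be the stationary version.

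We have $\nu(\chi)>0$. Otherwise $Z$ would spend no time in $\{\chi>0\}$ and would solve \eqref{sde}. This would force $\nu=\mu$, whereas $\mu(\chi)>0$.

By stationarity $\nu(\mathcal Bf)=0$, so \eqref{Df} gives $\nu(h)=-2N^{-1-\gamma}\nu(\chi)$. Since $\mu(h)=0$,
\begin{equation}\label{lower}
2N^{-1-\gamma}\nu(\chi)\le\|\nabla h\|\,\dW(\nu,\mu).
\end{equation}

Now take $W=Z_0$ and $W'=Z_\lambda$, and define $R_1,R_2$ by \eqref{pair}. Let $F(v)$ be one of the functions $v_i$, $v_iv_j$ or $|v|^s$ with $s>2$, and put $H(w,x)=\mathcal B[F(\cdot-w)](x)$. This function is continuous and of polynomial growth. Since $Z$ is right-continuous and stationary with all moments finite, Dynkin's formula gives
\[
\frac1\lambda\E[F(\delta)\,|\,W]=\frac1\lambda\int_0^\lambda\E[H(Z_0,Z_t)\,|\,Z_0]\,\dd t\longrightarrow H(W,W)\quad\text{in }L^1\text{ as }\lambda\to0 .
\]
For the three choices of $F$, the value $H(w,w)$ is $g_i(w)$, $2\cdot\mathbf 1_{\{i=j\}}$ and $2\ell^{s-2}\chi(w)$, respectively. Thus
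\[
\E|R_1|\to0,\qquad\E\|R_2\|_{\HS}\to0,\qquad\frac1\lambda\E|\delta|^s\to2\ell^{s-2}\nu(\chi).
\]

Suppose that \eqref{false} holds. Let $\lambda\to0$, combine the result with \eqref{lower}, and divide by $2\nu(\chi)$. We obtain
\[
N^{-1-\gamma}\le C\|\nabla h\|(\ell^{q-2}+\ell^2)\le2C\|\nabla h\|\,N^{-p(q-2)/2}.
\]
Neither $C$ nor $h$ depends on $N$. Since $1+\gamma<p(q-2)/2$, this is false for large $N$. \qed

\end{document}
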